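# Fronts and dissipation of a passive scalar in the inverse cascade of a non-smooth flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forced tracer is considered in a compressible, white-in-time Gaussian velocity field whose mean square increments scale as $r^\xi$, $1<\xi<2$. The small-diffusivity statistics of the scalar gradient is determined throughout the interior of the inverse cascade phase, in every dimension where this phase exists. The gradient is shown to be a product of two independent factors. The first is the jump of the non-diffusive scalar across a front, and it carries all the dependence on the pumping. The second is a universal inverse dissipative scale, whose moment of order $p$ grows as $p^{p/\xi}$. The moments of the dissipation field factorize accordingly. The tail of its distribution is algebraic for a scale-invariant velocity. When a uniform random strain is added, the tail becomes a stretched exponential of exponent $\xi/(2+2\xi)$. The value $1/3$ known for smooth flow is the endpoint $\xi\to2$ of this family.

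## 1. Introduction

In the Kraichnan model [2], the probability distribution function (PDF) of the scalar dissipation $\epsilon=\kappa|\nabla\theta|^2$ is known analytically for spatially smooth flow. Chertkov, Kolokolov and Vergassola [1] obtained it in one dimension, where compressibility makes the cascade inverse. They found that all integer moments of $\epsilon$ scale with the same power of the Péclet number, and that the PDF decays as $\exp(-c\epsilon^{1/3})$. The same exponent was then found for incompressible smooth flow [3,4]. These calculations replace the velocity by a uniform strain, which reduces the many-particle problem to a single random matrix. The extension to the non-smooth one-dimensional flows of [5] was left open in [1]. Whether $1/3$ survives when the velocity is not smooth at the dissipative scale was asked in [3].

For non-smooth flow, Gawędzki and Vergassola [6] located the inverse cascade phase. They showed that trajectories coalesce there and that the dissipative anomaly is absent, and they derived the statistics of scalar differences at zero diffusivity. A review is given in [7], and the flows are constructed rigorously in [8]. Recent rigorous results on regularity and intermittency [9,10] concern the direct cascade. The gradient lives at the scale where diffusion cannot be dropped, and to our knowledge only its second moment was available in the non-smooth inverse cascade.

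Here we determine its limiting distribution. The underlying picture, proposed for smooth flow in [1,3], is that a gradient is a scalar difference divided by a fluctuating dissipative scale. We prove that in non-smooth flow this is an exact factorization, with a second factor that is independent of the pumping. We also find the growth of that factor with the order. The dissipative scale of order $p$ is $(\kappa/p)^{1/\xi}$, up to constants, and this fixes the tail of the PDF.

No reduction to a random matrix is available, and two facts take its place. First, a cloud of particles that survives coalescence for a long time consists of just two clusters. Diffusion then decides only how the cloud is shared between them. Second, at order $p$, advection is a small perturbation of diffusion below the scale $(\kappa/p)^{1/\xi}$, and an explicit velocity fluctuation shows that this scale is attained. The separation of the dynamics into a diffusive and a convective stage is taken from [1]. Two-cluster splitting also appears in Warren's sticky limit of smooth one-dimensional flows [11], and order-dependent dissipative scales are familiar from multifractal phenomenology [12].

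Section 2 defines the model and states the results. Section 3 contains the required facts on two and three particles. Scalar differences are treated in Section 4, gradients and dissipation in Section 5. The last section discusses the results and their limits. Two calculations are reserved for the Appendices.

## 2. The model. Statement of the results

The tracer obeys, in $\mathbb R^d$,

$$\partial_t\theta+u\cdot\nabla\theta=\kappa\nabla^2\theta+f. \tag{1}$$

The fields $u$ and $f$ are independent, centered, Gaussian and white in time. The spatial covariance $\chi\not\equiv0$ of $f$ is isotropic, smooth and rapidly decaying, on a scale taken as unity. Thus $\psi(r)\equiv\chi(0)-\chi(r)$ is comparable to $\min(r^2,1)$.

Velocity increments over a separation $r$ have covariance $2\delta(t-t')S_{ij}(r)$, where

$$S_{ij}=S_\parallel(r)\Big[\hat r_i\hat r_j+\frac{1-\zeta}{d-1}(\delta_{ij}-\hat r_i\hat r_j)\Big],\qquad S_\parallel=r^\xi+\beta r^2,\qquad \zeta=2-\frac{d+\xi}{1+\wp\xi}. \tag{2}$$

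For $d=1$ one has $\wp=\zeta=1$ and $S=S_\parallel$.

The $r^\xi$ term is the ensemble of [6], with degree of compressibility $\wp\le1$. Its spectrum is $|k|^{-d-\xi}[A_\parallel\hat k\hat k+A_\perp(1-\hat k\hat k)]$, with $A_\parallel>0$ when $\wp>0$. The term with $\beta\ge0$ is an optional uniform strain. It is a legitimate covariance, since it belongs to the same family with exponent $2$ and with the compressibility $\wp'\in[0,1]$ defined by $(d+2)/(1+2\wp')=2-\zeta$. For $d=1$ it is the velocity of [1].

Put $\gamma=2-\xi>0$. We assume the inverse cascade condition $\wp>d/\xi^2$, that is,

$$0<\gamma<\zeta\le1. \tag{3}$$

This covers all $0<\gamma<1$ in one dimension, and strongly compressible flows in $d=2,3$. The dissipative scale is $\eta=\kappa^{1/\xi}\le1$, and the Péclet number is $1/\eta$.

The steady state is defined by the usual Lagrangian representation. Let $U(t,x)$ be the velocity integrated over reversed time, in the frame where $U(t,0)=0$. Its covariance is $t[S(x)+S(y)-S(x-y)]$. Trajectories solve

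$$dX^x_t=U(dt,X^x_t)+\sqrt{2\kappa}\,dB_t,\qquad X_0^x=x, \tag{4}$$

and scalar differences are

$$\theta(x)-\theta(y)=\mathbb E_BD(x,y),\qquad D(x,y)=\int_0^\infty\big[f(dt,X_t^x)-f(dt,X_t^y)\big]. \tag{5}$$

The two particles in $D$ share the Brownian motion $B$, and $\mathbb E_B$ averages over $B$ only. The law of particle separations depends on $U$ only through $S$, so $\theta$ has homogeneous and isotropic increments. We denote by $\vartheta$ the field (5) at $\kappa=0$.

Angular brackets denote the full average, and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. Positive constants $c,C$ may depend on the model but not on $\eta$ or $p$. The symbol $\asymp$ means equality up to such constants.

The jumps of $\vartheta$ are described by the symmetric measure

$$\nu=\lim_{r\to0}r^{-\zeta}\,\mathrm{Law}\big[\vartheta(r)-\vartheta(0)\big]\quad\text{on }\mathbb R\setminus\{0\},\qquad \nu_p=\int|\Theta|^p\,\nu(d\Theta). \tag{6}$$

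It is a two-particle object. The moments $\nu_p$ are finite for $1\le p<p_*$, where $p_*=2\zeta/\gamma>2$ if $\beta=0$ and $p_*=\infty$ if $\beta>0$. Our results are the following.

*There is a symmetric measure $\Lambda$ on $\mathbb R^d\setminus\{0\}$, depending only on $d,\xi,\wp$, such that for every continuous $F$ with compact support away from the origin*

$$\lim_{\eta\to0}\eta^{-\zeta}\langle F(\eta\nabla\theta)\rangle=\iint F(\Theta m)\,\nu(d\Theta)\,\Lambda(dm). \tag{7}$$

*With $\Lambda_p=\int|m|^p\Lambda(dm)$, the moments satisfy*

$$\lim_{\eta\to0}\eta^{p-\zeta}\langle|\nabla\theta|^p\rangle=\nu_p\Lambda_p,\qquad p_0<p<p_*, \tag{8}$$

*where $p_0=1+(1-\zeta)/(1+\xi-\zeta)$. This threshold equals $1$ for $d=1$ and is always less than $4/3$. The universal factor obeys*

$$\Lambda_p^{1/p}\asymp p^{1/\xi},\qquad p\ge2. \tag{9}$$

*The limit $\mathcal Q(z)=\lim_{\eta\to0}\eta^{-\zeta}\,\mathbb P(\eta^\gamma\epsilon>z)$ exists for every $z>0$, and for large $z$*

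$$\mathcal Q(z)\asymp z^{-\zeta/\gamma}\quad(\beta=0),\qquad\qquad -\ln\mathcal Q(z)\asymp z^{\xi/(2+2\xi)}\quad(\beta>0). \tag{10}$$

## 3. Lagrangian dynamics of two and three particles

### 3.1 Coalescence and the jump measure

The facts in this subsection are essentially those of [6], put in the form that we need.

Two particles sharing $B$ have a separation with generator $L=S_{ij}\partial_i\partial_j$, whatever the value of $\kappa$. On radial functions $L=S_\parallel[\partial_r^2+(1-\zeta)r^{-1}\partial_r]$, so

$$L(\delta^2+r^2)^{\alpha/2}=\alpha S_\parallel\,(\delta^2+r^2)^{\alpha/2-2}\big[(2-\zeta)\delta^2+(\alpha-\zeta)r^2\big]. \tag{11}$$

For $\alpha=\zeta$ and $\delta\le1$, the right side lies between $0$ and $C\delta^{\zeta-\gamma}$. Letting $\delta\to0$ shows that $r_t^\zeta$ is a martingale. In particular, particles that meet stay together. For $\alpha=\gamma$ and $\delta=0$, the right side is at most $-\gamma(\zeta-\gamma)$. If $\tau$ is the meeting time, we therefore have

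$$\langle r_t^\zeta\rangle=r_0^\zeta,\qquad \langle\tau\rangle\le Cr_0^\gamma. \tag{12}$$

The first identity with $r_0=0$ is pathwise uniqueness for (4). The coefficients are continuous and grow at most linearly, so the Yamada–Watanabe theorem gives strong existence and uniqueness in law. By the usual tightness argument, the joint law of finitely many trajectories is then continuous under locally uniform convergence of $S$ with a common growth bound [13]. We call this property *stability*.

Given the trajectories, $D$ is centered Gaussian with variance $\Sigma=2\int_0^\tau\psi(r_t)\,dt$. Its law does not depend on $\kappa$. Starting from $r<r'$, the separation reaches $r'$ with probability $(r/r')^\zeta$. The Markov property gives

$$r^{-\zeta}\,\mathbb P_r(\Sigma>\sigma)\ge r'^{-\zeta}\,\mathbb P_{r'}(\Sigma>\sigma).$$

The left side thus increases as $r\downarrow0$. Its limit is finite, because $\langle\Sigma\rangle\le Cr^\zeta$ (Appendix A). This proves that (6) exists and is a mixture of centered Gaussians. It also gives

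$$r^{-\zeta}\langle|D|^p\rangle\uparrow\nu_p\qquad(r=|x-y|\downarrow0). \tag{13}$$

The moments and tails of $\nu$ are estimated in Appendix A.

### 3.2 Switching off diffusion

Let $D'$ be the integral (5) for the same $U$, $f$, $x$ and $y$, but with $B$ switched off. Then

$$\langle(D-D')^2\rangle\le C\eta^{\zeta-\gamma}r^\gamma,\qquad r=|x-y|. \tag{14}$$

For $r\le\eta$ this follows from (13). For $r>\eta$, let $\tau$ and $\tau'$ be the meeting times of the two pairs. Let $\rho_t$ be the separation between the diffusing and the non-diffusing particle started at $x$. The particles started at $y$ contribute in the same way, so it suffices to bound $\langle\int_0^{\tau\vee\tau'}\psi(\rho_t)dt\rangle$.

The generator of $\rho_t$ is $L+\kappa\nabla^2$. Consider

$$W=(\eta^2+\rho^2)^{\zeta/2}+\big[1-(1+\rho^2)^{\zeta/2}\big]+\tfrac12\big[(1+\rho^2)^{\gamma/2}-1\big].$$

This function is non-negative, and $W(0)=\eta^\zeta$. By (11) and $\zeta>\gamma$, the operator $L$ applied to the last two terms gives at most

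$$-\tfrac{\gamma}{2}S_\parallel(1+\rho^2)^{\gamma/2-2}\big[2-\zeta+(\zeta-\gamma)\rho^2\big]\le-c\Big(\frac{\rho^2}{1+\rho^2}\Big)^{\xi/2}\le-c\psi(\rho).$$

Applied to the first term it gives at most $C\eta^{\zeta-\gamma}$. Also $\kappa|\nabla^2W|\le C\kappa\eta^{\zeta-2}=C\eta^{\zeta-\gamma}$. Itô's formula and (12) now yield

$$c\Big\langle\int_0^{\tau\vee\tau'}\psi(\rho_t)\,dt\Big\rangle\le\eta^\zeta+C\eta^{\zeta-\gamma}\langle\tau+\tau'\rangle\le C\eta^{\zeta-\gamma}r^\gamma,$$

which proves (14).

### 3.3 Only two clusters survive

Take $\kappa=\beta=0$. Let $\ell_t$ and $R_t$ be the shortest and the longest side of a triangle of particles. Each side has a constant moment of order $\zeta$, by (12). Nevertheless,

$$\langle\ell_t^\zeta\rangle\to0\qquad(t\to\infty). \tag{15}$$

To prove this, we may assume that the three initial points are distinct. Put $M=r_{12}^\zeta$ and $M'=r_{13}^\zeta$. Until one of these martingales vanishes, the drift of $\sqrt{MM'}$ is $-\frac18\sqrt{MM'}\,V$. Here $V$ is the rate of quadratic variation of $\ln(M/M')$.

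The quantity $V$ is the variance per unit time of a combination $\sum_iv_i\cdot U(x_i)$, with $\sum_i v_i=0$ and $v_2\ne0$. Hence

$$V\ge A_\parallel\int\Big|\sum_i(\hat k\cdot v_i)\,e^{ik\cdot x_i}\Big|^2|k|^{-d-\xi}\,dk .$$

This is positive for distinct points, since a non-zero finite sum $\sum_i v_i\delta_{x_i}$ is not divergence-free. By homogeneity and compactness, $V\ge c_\delta R^{-\gamma}$ on the set $N_\delta=\{\ell\ge\delta R>0\}$. Since $\sqrt{MM'}$ is a non-negative supermartingale, we obtain

$$\int_0^\infty\langle R_t^{\zeta-\gamma}1_{N_\delta}\rangle\,dt<\infty .$$

Next, $Lr^{\zeta+\gamma}=\gamma(\zeta+\gamma)r^\zeta$, so $\langle R_t^{\zeta+\gamma}\rangle\le C(1+t)$, with $C$ depending on the initial triangle. By the Cauchy–Schwarz inequality,

$$\langle R_t^\zeta1_{N_\delta}\rangle^2\le C(1+t)\langle R_t^{\zeta-\gamma}1_{N_\delta}\rangle .$$

The right side has lower limit zero, because $1/(1+t)$ is not integrable. Outside $N_\delta$ we have $\ell^\zeta\le\delta^\zeta R^\zeta$, and $\langle R_t^\zeta\rangle$ is bounded. As $\delta$ is arbitrary, $\liminf\langle\ell_t^\zeta\rangle=0$. Finally, $\ell_t^\zeta$ is a minimum of martingales, so its mean is non-increasing. This proves (15).

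## 4. Statistics of scalar differences

### 4.1 Convective interval

By (14) and Jensen's inequality, the increments of $\theta$ and $\vartheta$ differ in mean square by $o(r^\zeta)$ when $\eta/r\to0$. Their moments of order $1\le p<p_*$ are at most $\nu_pr^\zeta$. Interpolation gives

$$r^{-\zeta}\langle|\theta(r)-\theta(0)|^p\rangle\to\nu_p\qquad(r\to0,\ \eta/r\to0,\ 1<p<p_*).$$

The collapse of the scaling exponents therefore holds at positive diffusivity, with the amplitudes of the non-diffusive problem.

### 4.2 Dissipative interval

Call a *probe* the law $w$ of a triple $(a,x,y)$, where $a\in\mathbb R^k$ is bounded and $x,y\in\mathbb R^d$ have finite second moments. The associated observable is

$$O^w=\mathbb E_w\big[a\,(\theta(\eta x)-\theta(\eta y))\big].$$

Single increments and smoothed gradients are of this form. By (13) and Jensen's inequality,

$$\langle|O^w|^p\rangle\le\nu_p\,\eta^\zeta\,\mathbb E_w\big[|a|^p|x-y|^\zeta\big],\qquad p\ge1. \tag{16}$$

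*For every probe there is a symmetric measure $\Lambda^w$ on $\{0<|m|\le\sup|a|\}$, independent of $\beta$ and $\chi$, such that*

$$\eta^{-\zeta}\langle F(O^w)\rangle\to\iint F(\Theta m)\,\nu(d\Theta)\Lambda^w(dm),\qquad \eta^{-\zeta}\langle|O^w|^p\rangle\to\nu_p\Lambda^w_p, \tag{17}$$

*for test functions $F$ as in (7) and for $1<p<p_*$.*

In the proof, constants may depend on $w$. We use *inner units*, with lengths measured in $\eta$ and times in $\eta^\gamma$. In these units $\kappa=1$, and $\beta$ is replaced by $\beta\eta^\gamma$. We approximate $O^w=\mathbb E_w\mathbb E_B[aD(\eta x,\eta y)]$ in four steps.

(i) Switch off $B$ at inner time $A$. By the Markov property and (14), the mean square error is at most $C\eta^\zeta\langle r_A^\gamma\rangle$, where $r_A$ is the inner separation at that time. Hölder's inequality and (12) give

$$\langle r_A^\gamma\rangle\le\mathbb E_w\big[r_0^\gamma\,\mathbb P(\tau>A)^{1-\gamma/\zeta}\big]\le CA^{-(1-\gamma/\zeta)} .$$

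(ii) Replace $\mathbb E_w\mathbb E_B$ by the mean over $K$ independent samples of $(a,x,y,B)$. The mean square error is at most $C\eta^\zeta/K$, by (13).

(iii) Follow these $2K$ particles up to an inner time $t>A$. The pumping collected so far has mean square $O(\eta^{2+\gamma})=o(\eta^\zeta)$, since $\psi\le Cr^2$. What remains is

$$\frac1K\sum_{i=1}^Ka_i\big[\vartheta(\eta x_i)-\vartheta(\eta y_i)\big].$$

Here $x_i,y_i$ are the inner positions at time $t$. The field $\vartheta$ is built from the later noise and is independent of them.

By stability, the positions converge in law to those of the system with $\beta=0$, and their second moments are bounded. We can therefore couple them to the limiting positions so that the moments of order $\zeta$ of the differences tend to zero. By (13), replacing them with the limiting positions costs $o(\eta^\zeta)$ in mean square.

(iv) Among the $2K$ points choose a pair $z,z'$ at maximal distance $\rho$. Move every point to the nearer of $z$ and $z'$. Its displacement is the shortest side of the triangle that it forms with them. By (13), the mean square error is at most $C\eta^\zeta\sum_{\rm triples}\langle\ell_t^\zeta\rangle$.

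No diffusion acts after time $A$. This sum therefore tends to zero as $t\to\infty$, by (15) and dominated convergence. The observable has now become

$$O'=m\,[\vartheta(\eta z)-\vartheta(\eta z')],\qquad |m|\le\sup|a| .$$

Given $\delta>0$, choose $A$, then $K$, then $t$ large enough to obtain

$$\limsup_{\eta\to0}\eta^{-\zeta}\langle|O^w-O'|^2\rangle\le C\delta. \tag{18}$$

These choices can be made without reference to $\beta$ and $\chi$, which enter only through $C$. The law of $(m,\rho)$ is then independent of $\eta$, $\beta$ and $\chi$. Put $\Lambda^\delta(E)=\langle\rho^\zeta1_{m\in E}\rangle$. By (6), (13) and dominated convergence, $O'$ satisfies the first limit in (17) with the measure $\Lambda^\delta$. Moreover, $\eta^{-\zeta}\langle|O'|^2\rangle\to\nu_2\Lambda_2^\delta$.

It remains to let $\delta\to0$. By (16) and (18), the measures $|m|^2\Lambda^\delta$ have bounded mass. Take a weakly convergent subsequence, remove any atom at the origin, symmetrize, and call the result $|m|^2\Lambda^w$.

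It suffices to consider test functions $F$ of class $C^1$. They obey

$$|F(v)-F(v')|\le C_F(|v|+|v'|)\,|v-v'| ,$$

so (18) changes $\eta^{-\zeta}\langle F\rangle$ by $O(\sqrt\delta)$. The even function $|m|^{-2}\int F(\Theta m)\nu(d\Theta)$ is bounded and continuous, and it vanishes as $m\to0$, because $\nu_2<\infty$. This proves the first limit in (17). The second follows because (16), at the order $1$ and at an order larger than $p$, controls both small and large values.

In particular, taking $\beta>0$ in (16) and (17),

$$\Lambda_p^w\le\mathbb E_w\big[|a|^p|x-y|^\zeta\big],\qquad p>1. \tag{19}$$

## 5. Gradients and the dissipation field

### 5.1 Factorization

Let $\varphi_\sigma$ be the Gaussian kernel with variance $\sigma$ in each coordinate, and put $\theta_\sigma=\theta*\varphi_\sigma$. The smoothed gradient $O^s=\eta\nabla\theta_{s\eta^2}(0)$ is the observable of a probe. In this probe $y=0$, the point $x$ has density proportional to $|\nabla\varphi_s|$, and $|a|=\|\nabla\varphi_s\|_{L^1}$. Hence (16) gives

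$$\langle|O^s|^p\rangle\le C^ps^{(\zeta-p)/2}\,\nu_p\,\eta^\zeta. \tag{20}$$

Appendix B shows that $\nabla\theta$ exists in mean square. It also shows that, for $2\le p<p_*$ and $C_1ps^{\xi/2}\le1$,

$$\|\eta\nabla\theta\|_p^2\le\big(1+C_1ps^{\xi/2}\big)\big(\|O^s\|_p^2+C_1ps\,\eta^{2+\gamma}\big), \tag{21}$$

where $C_1\ge1$ is independent of $p$ and $\eta$. Choose $s=(C_1p)^{-2/\xi}$. The last term is then dominated by the bound (20) on $\|O^s\|_p^2$, since $\nu_p^{1/p}\ge c$. We obtain, at every Péclet number,

$$\langle|\eta\nabla\theta|^p\rangle\le(Cp^{1/\xi})^p\,\nu_p\,\eta^\zeta,\qquad 2\le p<p_*. \tag{22}$$

Now take $p=2$. The spectral representation and the inequality $(1-e^{-x})^2\le1-e^{-2x}$ give

$$\|\eta\nabla\theta-O^s\|_2^2\le\|\eta\nabla\theta\|_2^2-\|O^s\|_2^2\le Cs^{\xi/2}\eta^\zeta,\qquad s\le1. \tag{23}$$

The last step uses (21) for small $s$ and (22) otherwise.

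Let $\Lambda^s$ be the measure that (17) associates with $O^s$. It is independent of $\beta$, so we may estimate it with $\beta>0$. Since $\|O^s\|_p\le\|\eta\nabla\theta\|_p$, inequality (22) gives $\Lambda^s_p\le(Cp^{1/\xi})^p$ for all $p\ge2$. The measures $|m|^2\Lambda^s$ are thus bounded and tight.

The limiting argument of Section 4.2 now applies, with (23) in place of (18). It proves (7), with $\Lambda$ independent of $\beta$ and $\chi$. The upper bound in (9) passes to the limit.

For (8), large values are controlled by (22). To control small values, put $s_j=4^{-j}$ and $Z_j=O^{s_{j+1}}-O^{s_j}$. By (20) and (23),

$$\langle|Z_j|\rangle\le C2^{j(1-\zeta)}\eta^\zeta,\qquad \langle|Z_j|^2\rangle\le C2^{-j\xi}\eta^\zeta .$$

For $1<q<2$, Hölder's inequality gives

$$\langle|Z_j|^q\rangle\le C\eta^\zeta\,2^{j[(1-\zeta)(2-q)-\xi(q-1)]} .$$

The exponent is negative exactly when $q>p_0$. Summing $\eta\nabla\theta=O^1+\sum_{j\ge0}Z_j$ in $L^q$ then bounds $\eta^{-\zeta}\langle|\eta\nabla\theta|^q\rangle$ uniformly in $\eta$. This completes the proof of (8).

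As a check, take $d=1$. The pair correlation function of [1] gives

$$\langle(\partial_x\theta)^2\rangle=\frac1{2\kappa}\,\frac{\int\psi/(2\kappa+S)}{\int1/(2\kappa+S)} ,$$

while $\nu_2=\int\psi/S$ by Appendix A. This has the form (8), with $\Lambda_2^{-1}=2\int_{\mathbb R}dy/(2+|y|^\xi)$. That constant is indeed independent of $\chi$ and $\beta$.

### 5.2 Fluctuations of the dissipative scale

We now prove the lower bound in (9). Let $e$ be a unit vector, and let $w(y)$ be the deterministic probe $(1,ye,0)$. Minkowski's inequality gives $\|O^{w(y)}\|_p\le y\|\eta\nabla\theta\|_p$. Passing to the limit with $\beta>0$, we get $\Lambda_p^{w(y)}\le y^p\Lambda_p$. It is therefore enough to show that

$$\Lambda_p^{w(y)}\ge c^p\exp(-Cy^{-\xi}),\qquad y\le1,\ p\ge2, \tag{24}$$

and then to choose $y=p^{-1/\xi}$.

From here on take $\beta=0$ and use inner units. Let $X_t$ and $Y_t$ start from $0$ and $ye$. For a fixed velocity realization, the law of $(1,Y_t,X_t)$ with respect to $B$ is a probe $w_t$. We first show that

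$$\Lambda_p^{w(y)}=\langle\Lambda_p^{w_t}\rangle. \tag{25}$$

By the Markov property, $O^{w(y)}$ is the sum of two terms. One is the pumping collected before time $t$, whose $L^2$ norm is $O(\eta^{1+\gamma/2})$. The other is $O^{w_t}$, built from noise independent of $w_t$. For $1<p\le2$ the first term is $o(\eta^{\zeta/p})$ in $L^p$. Then (25) follows from (17), with the domination (16). Both sides of (25) are moments of measures carried by $|m|\le1$, so the identity extends to $p>2$ by analyticity.

Next we find realizations for which $\Lambda_p^{w_t}$ is not small. The quantity $(\Lambda_2^w)^{1/2}$ is a limit of $L^2$ norms and obeys the triangle inequality. By (13) and (14),

$$(\Lambda_2^{w(R)})^{1/2}\ge R^{\zeta/2}-CR^{\gamma/2}.$$

Fix $R_1\ge2$ for which the right side is positive, and consider the event

$$\mathcal G=\big\{\mathbb E_B\big(|X_t|^2+|Y_t-R_1e|^2\big)\le\delta^2\big\}.$$

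On $\mathcal G$, (19) gives

$$(\Lambda_2^{w_t})^{1/2}\ge(\Lambda_2^{w(R_1)})^{1/2}-2\delta^{\zeta/2},\qquad \Lambda_{3/2}^{w_t}\le(R_1+2\delta)^\zeta .$$

Fix $\delta$ so that the first bound is positive. Log-convexity of moments then yields, on $\mathcal G$,

$$\Lambda_p^{w_t}\ge\Lambda_2^{w_t}\big(\Lambda_2^{w_t}/\Lambda_{3/2}^{w_t}\big)^{2(p-2)}\ge c^p .$$

By (25), it remains to choose $t$ so that $\mathbb P(\mathcal G)\ge c\exp(-Cy^{-\xi})$.

Let $g(x)=h(|x|)\hat x$, where $h$ is smooth and compactly supported, $|h'|\le1$, and $h(r)=r$ for $r\le1$. Then $g$ is a gradient field with Lipschitz constant $1$. Add to the velocity the deterministic expansion

$$v\,g\big(x/R(t')\big),\qquad R(t')=y+vt',\qquad v=K/y,$$

where $K\ge1$ is to be chosen. Let $t$ be the time at which $R=R_1$.

Since $A_\parallel>0$, the field $g$ has a finite Cameron–Martin norm. The squared norm of $g(\cdot/R)$ is proportional to $R^{-\xi}$. As $\xi>1$, the squared norm of the whole shift is

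$$H=Cv^2\int_0^tR^{-\xi}\,dt'\le Cv\,y^{1-\xi}=CKy^{-\xi}.$$

If $\tilde{\mathbb P}$ is the shifted law, the Cauchy–Schwarz inequality gives $\mathbb P(\mathcal G)\ge\tilde{\mathbb P}(\mathcal G)^2e^{-H}$.

Under $\tilde{\mathbb P}$, let $z$ stand for $X/R$ or $Y/R$, with initial value $z_0=0$ or $e$. It obeys

$$dz=\frac vR\,\big(g(z)-z\big)\,dt'+\frac1R\big[U(dt',Rz)+\sqrt2\,dB\big].$$

Since $g(z_0)=z_0$ and $g$ has Lipschitz constant $1$, we have $(z-z_0)\cdot(g(z)-z)\le0$. Hence

$$\frac{d}{dt'}\tilde{\mathbb E}|z-z_0|^2\le CR^{-2}+CR^{-\gamma}\big(1+\tilde{\mathbb E}|z-z_0|^2\big).$$

Both $\int_0^t R^{-2}dt'$ and $\int_0^t R^{-\gamma}dt'$ are at most $C/K$. Gronwall's lemma gives $\tilde{\mathbb E}|z-z_0|^2\le C/K$, uniformly in $y\le1$. For a large fixed $K$, Markov's inequality gives $\tilde{\mathbb P}(\mathcal G)\ge1/2$. This proves (24), and with it (9).

### 5.3 Tails of the PDF

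Since $\eta^\gamma\epsilon=|\eta\nabla\theta|^2$ and $\nu$ has no atoms, (7) and (22) give

$$\mathcal Q(z)=\int\nu\big(|\Theta|>\sqrt z/|m|\big)\,\Lambda(dm). \tag{26}$$

For $\beta=0$, Appendix A shows that $\nu(|\Theta|>x)\le Cx^{-2\zeta/\gamma}$ for all $x>0$, with a matching lower bound for large $x$. By (9), $0<\Lambda_{2\zeta/\gamma}<\infty$. The first part of (10) follows.

For $\beta>0$, Appendix A gives $\nu_p^{1/p}\asymp p$. The moments $M_p=\nu_p\Lambda_p$ of $|\Theta m|$ therefore satisfy

$$M_p^{1/p}\asymp p^{1/\alpha},\qquad \alpha=\frac{\xi}{1+\xi}.$$

Markov's inequality with $p=cx^\alpha$ gives $\mathcal Q(x^2)\le\exp(-cx^\alpha)$ for large $x$. Conversely, for every $x>0$,

$$M_p\le x^{p-2}M_2+\big[M_{2p}\,\mathcal Q(x^2)\big]^{1/2}.$$

Take $x=\frac12M_p^{1/p}\ge cp^{1/\alpha}$. For large $p$ the first term is at most $M_p/2$, so

$$\mathcal Q(x^2)\ge\frac{M_p^2}{4M_{2p}}\ge e^{-Cp}.$$

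Since $\mathcal Q$ is non-increasing, $-\ln\mathcal Q(z)\asymp z^{\alpha/2}$. This is the second part of (10).

The same use of Markov's inequality in (22) gives a bound valid at every $\eta\le1$. For $\beta>0$ and all $z$ above a fixed constant,

$$\mathbb P(\eta^\gamma\epsilon>z)\le\eta^\zeta\exp\big(-cz^{\xi/(2+2\xi)}\big).$$

## 6. Conclusions and discussion

The first conclusion is that *the dissipative range is tied to the convective one by universal numbers*. For $p_0/2<n<p_*/2$,

$$\langle\epsilon^n\rangle\simeq\Lambda_{2n}\,\nu_{2n}\,\eta^{\zeta-n\gamma},$$

where $\nu_{2n}$ is the amplitude of the structure function of order $2n$. The factor $\eta^\zeta$ can be read as the probability of lying inside a front. The mean dissipation vanishes with $\eta$. For $\beta>0$, the moments of order $n>\zeta/\gamma$ nevertheless diverge, which does not happen in the smooth flow of [1].

Second, *the dissipative scale depends on the order through the roughness of the velocity*. Define $\eta_p$ by matching the gradient to the convective law, $\langle|\nabla\theta|^p\rangle=\nu_p\eta_p^{\zeta-p}$. In the limit $\eta\to0$, (8) and (9) give $\eta_p\asymp(\kappa/p)^{1/\xi}$ for $2\le p<p_*$. The formal value $\xi=2$ reproduces the Gaussian growth of the inverse scale found in [1,3].

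Third, *the exponent $1/3$ is specific to smooth flow*. Adding a rough component of any amplitude to the one-dimensional velocity of [1] changes the limiting exponent to $(2-\gamma)/(6-2\gamma)$. This equals $2/7$ at $\xi=4/3$. Without the uniform strain, the tail is a power law. For the inverse cascade phase, this answers the question raised in [3] in the negative.

Several points remain open. The measure $\Lambda$ is constructed as a limit, and we have no closed form for it. The constants in (9) and (10) are not determined. The lower bounds on the tails concern the limit $\eta\to0$ taken first. The borderline $\wp=d/\xi^2$ and the direct cascade are not covered, since (14) relies on $\zeta>\gamma$.

## Appendix A: Moments and tails of the jump measure

The separation is a one-dimensional diffusion with scale function $r^\zeta$, absorbed at zero. Its Green function gives

$$(\mathcal Kg)(r)\equiv2\Big\langle\int_0^\tau\psi(r_t)g(r_t)\,dt\Big\rangle=\frac2\zeta\int_0^\infty\min(r,y)^\zeta\,\frac{y^{1-\zeta}\,\psi(y)\,g(y)}{S_\parallel(y)}\,dy .$$

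By the Markov property, $\langle\Sigma^n\rangle=n!\,\mathcal K^n1$. In particular $\langle\Sigma\rangle\le\nu_2r^\zeta$, where

$$\nu_2=\frac2\zeta\int_0^\infty\frac{y^{1-\zeta}\psi(y)}{S_\parallel(y)}\,dy .$$

This integral is finite because $\zeta>\gamma$.

*First moment.* Let $\Sigma_k$ be the part of $\Sigma$ collected while $2^k\le r_t<2^{k+1}$. Then

$$\langle\Sigma_k\rangle\le Cr^\zeta2^{k(\gamma-\zeta)}\min(4^k,1),\qquad \mathbb P(\Sigma_k>0)\le r^\zeta2^{-k\zeta}.$$

By the Cauchy–Schwarz inequality,

$$\langle\Sigma^{1/2}\rangle\le Cr^\zeta\sum_{k\in\mathbb Z}2^{k(\gamma/2-\zeta)}\min(2^k,1).$$

The sum converges by (3), so $\nu_1<\infty$.

*The case $\beta=0$.* The process $r_t^\gamma$ is a squared Bessel process, up to a constant change of time. Consequently $r_0^\gamma/(\gamma^2\tau)$ has the Gamma law of shape $\zeta/\gamma$ (Eq. (2.24) of [6]). Since $\Sigma\le C\tau$, we get

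$$r^{-\zeta}\,\mathbb P_r(\Sigma>\sigma)\le C\sigma^{-\zeta/\gamma}.$$

Conversely, start from $r=\sigma^{1/\gamma}\ge2$. By scale invariance, the separation stays in $[r/2,2r]$ for a time $\sigma$ with a probability independent of $\sigma$. On that event $\Sigma\ge c\sigma$. The monotonicity in Section 3.1 transfers this lower bound to the limit $r\to0$. Averaging over the Gaussian pumping gives the bounds on $\nu(|\Theta|>x)$ used in Section 5.3.

*The case $\beta>0$.* Put $v(r)=\min(r^\zeta,r^{\zeta/2})$. Splitting the integral at $y=1$ and $y=r$ gives $\mathcal K(1+v)\le Cv$. Hence $\langle\Sigma^n\rangle\le n!\,C^nr^\zeta$.

On the other hand, $\mathcal K1_{[1,2]}\ge c$ on $[1,2]$. Hence $\langle\Sigma^n\rangle\ge n!\,c^n$ at $r=1$.

Since $\langle D^{2n}\rangle=(2n-1)!!\,\langle\Sigma^n\rangle$, (13) and Hölder's inequality give $\nu_p^{1/p}\asymp p$ for $p\ge2$.

## Appendix B: Control of the gradient by its smoothed version

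The argument is a commutator estimate in the manner of [14]. The smallness required of the noise depends on $p$, as it does for other stochastic equations with gradient noise [15].

We first regularize the velocity. Restrict the spectrum of the rough part to $1/N<|k|<N$. Write the strain part as an integral of $\frac12(\hat k\cdot r)^2$ against a non-negative isotropic matrix measure on the unit sphere, and replace this function by $N^2[1-\cos(\hat k\cdot r/N)]$. The result is a smooth homogeneous field with covariance $V_0\delta_{ij}-S^N_{ij}$. As quadratic forms $0\le S^N\le S$, and $S^N\to S$ locally uniformly.

Start the scalar from zero at time $0$. It is smooth and homogeneous, its derivatives have finite moments, and it obeys

$$d\theta=(\kappa+V_0/2)\nabla^2\theta\,dt-U(dt)\cdot\nabla\theta+f(dt).$$

Put $g=\nabla\theta$ and $h=g*\varphi_{\sigma(t)}$, where $\sigma(t)=2\kappa(T-t)\le1$. The time dependence of the kernel cancels the molecular term:

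$$dh_i=\tfrac{V_0}2\nabla^2h_i\,dt-\int\partial_i\varphi_\sigma(y)\,g_k(x-y)\,U_k(dt,x-y)\,dy+\partial_if_\sigma(dt).$$

The quadratic variation of $h$ per unit time is $V_0\,\partial_ih_k\partial_jh_k-\Gamma_{ij}$, plus a bounded pumping term, where

$$\Gamma_{ij}=\iint\partial_i\varphi_\sigma(y)\,\partial_j\varphi_\sigma(z)\,g_k(x-y)\,g_l(x-z)\,S^N_{kl}(y-z)\,dy\,dz .$$

Since $h$ is a gradient, $\partial_ih_k=\partial_kh_i$. The terms containing $V_0$ in Itô's formula for $|h|^p$ therefore add up to $\frac12V_0\nabla^2|h|^p$. This has zero mean by homogeneity.

Minkowski's inequality and $|S^N(r)|\le C(r^\xi+r^2)$ give

$$\|\Gamma\|_{p/2}\le C\sigma^{\xi/2-1}\|g\|_p^2 .$$

The Hessian of $|h|^p$ has norm at most $p(p-1)|h|^{p-2}$. By Hölder's inequality,

$$\frac d{dt}\|h\|_p^2\le Cp\,\big(\sigma(t)^{\xi/2-1}\|g\|_p^2+1\big).$$

The norms $\|g(t)\|_p$ and $\|g(t)*\varphi_\sigma\|_p$, at fixed $\sigma$, are non-decreasing in $t$. Indeed, starting the pumping earlier adds a term of conditional mean zero. Integrating over $T-\sigma/2\kappa\le t\le T$, we obtain at time $T$

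$$\|g\|_p^2\le\|g*\varphi_\sigma\|_p^2+Cp\,\frac{\sigma^{\xi/2}}\kappa\,\|g\|_p^2+Cp\,\frac\sigma\kappa .$$

If $2Cp\sigma^{\xi/2}\le\kappa$, the middle term can be absorbed. With $\sigma=s\eta^2$ and $C_1=\max(2C,1)$, this is (21) for the regularized problem.

It remains to remove the regularization. Replace $g$ on the left by $g*\varphi_{\sigma'}$, which only decreases the norm. At fixed $T$, both smoothed gradients are Gaussian given the velocity, with bounded conditional covariance. The moments of this covariance are averages of bounded continuous functionals of finitely many particle separations. By stability they converge as $N\to\infty$, and hence so do both norms.

Next let $T\to\infty$. The smoothed gradients converge in mean square by (5) and (13). We use Fatou's lemma on the left and monotonicity in $T$ on the right.

Finally let $\sigma'\to0$. The case $p=2$ shows that the spectral measure of $\theta$ has a finite second moment, so $\nabla\theta$ exists in mean square. Fatou's lemma then gives (21).

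## References

[1] M. Chertkov, I. Kolokolov and M. Vergassola, Phys. Rev. E **56**, 5483 (1997); chao-dyn/9706017.

[2] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[3] M. Chertkov, G. Falkovich and I. Kolokolov, Phys. Rev. Lett. **80**, 2121 (1998); chao-dyn/9709005.

[4] A. Gamba and I. Kolokolov, J. Stat. Phys. **94**, 759 (1999); chao-dyn/9808001.

[5] M. Vergassola and A. Mazzino, Phys. Rev. Lett. **79**, 1849 (1997).

[6] K. Gawędzki and M. Vergassola, Physica D **138**, 63 (2000); cond-mat/9811399. Our $\zeta$ is their $1-a$.

[7] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[8] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002).

[9] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[10] M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[11] J. Warren, *Sticky particles and stochastic flows*, arXiv:1409.6946.

[12] G. Paladin and A. Vulpiani, Phys. Rev. A **35**, 1971 (1987); U. Frisch and M. Vergassola, Europhys. Lett. **14**, 439 (1991).

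[13] T. Yamada and S. Watanabe, J. Math. Kyoto Univ. **11**, 155 (1971); D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (Springer, 1979), Chap. 11.

[14] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[15] Z. Brzeźniak and M. Veraar, Electron. J. Probab. **17**, no. 56 (2012).
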